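# A short proof of the elliptic parameterisation of the Zamolodchikov model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhanov, Mangazeev, Okada and Sergeev showed that when the tetrahedron degenerates to a prism, all weights in Zamolodchikov's tetrahedron equation become meromorphic functions on one elliptic curve, and the equation yields Korepanov's tetrahedral algebra. We give a short proof of this theorem, including the explicit formulas and all choices of square roots. The elliptic curve comes from the spherical theorem of Pythagoras. In its natural coordinate the four spherical excesses at a vertex are consecutive arcs of a circle, and one classical identity evaluates all four.

## 1. The theorem

### The model

Let $X,Y,Z$ be the Pauli matrices. A subscript on them indicates a tensor factor, and lower matrix indices label rows. For a spherical or plane triangle with angles $\theta_1,\theta_2,\theta_3$, the *excesses* are
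$$\alpha_0=\tfrac12(\theta_1+\theta_2+\theta_3-\pi),\qquad \alpha_j=\theta_j-\alpha_0\quad(j=1,2,3).$$
Put $t_j=\sqrt{\tan(\alpha_j/2)}\ge0$ and $P_\pm=\frac12(1\pm Z_1Z_2Z_3)$. The 32 vertex weights of Zamolodchikov's model [10], as tabulated in [1, §2] following [7], are the entries of
$$
\begin{aligned}
R(\theta_1,\theta_2,\theta_3)={}&P_+\,(1+t_0t_1Y_2Y_3+t_0t_2Y_1X_3+t_0t_3X_1X_2)\\
+{}&P_-\,(t_0t_1t_2t_3+t_2t_3Y_2Y_3+t_1t_3Y_1X_3+t_1t_2X_1X_2).
\end{aligned}\tag{1}
$$

Take a Euclidean tetrahedron with outer unit normals $n_1,-n_2,n_3,-n_4$, and let $\gamma_{jl}$ be the angle between $n_j$ and $n_l$. Attach a copy of $\mathbb C^2$ to each edge $jl$. For $j<l<m$, let $R_{jlm}=R(\gamma_{jl},\pi-\gamma_{jm},\gamma_{lm})$ act on the edges $jl,jm,lm$. Thus subscripts of $R$ label faces. The *tetrahedron equation* is
$$R_{123}R_{124}R_{134}R_{234}=R_{234}R_{134}R_{124}R_{123}.\tag{2}$$
It was proved by Baxter [2] and, in this vertex form, by Sergeev, Mangazeev and Stroganov [7]. It is the starting point of [1].

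If the vertex $123$ goes to infinity, we obtain a *prism*. In suitable orthonormal coordinates,
$$n_j=(\cos\psi_j,\sin\psi_j,0)\ \ (j\le3),\qquad n_4=(\cos\phi,0,\sin\phi),\tag{3}$$
where $\psi_1<\psi_2<\psi_3<\psi_1+\pi$ and $\phi$ is the angle between the lateral edges and the base. Every such configuration is a limit of tetrahedra (tilt $n_2$ towards $-n_4$), so (2) holds for it by continuity. As in [1], we assume $0<\phi<\pi/2$.

### The elliptic weights

Unless stated otherwise, Jacobi functions have modulus
$$k=\frac{1-\sin\phi}{1+\sin\phi},$$
with quarter periods $K,K'$ and $k'=\sqrt{1-k^2}$. With $s=\operatorname{sn}w$ and $c=\operatorname{cd}w$, define Baxter's free-fermion matrix and a scalar factor by
$$B(w)=\begin{pmatrix}c&0&0&ksc\\0&s&1&0\\0&1&s&0\\ksc&0&0&c\end{pmatrix},\qquad \rho(w)=\frac2{1+s+c+ksc}.$$
Define the following functions of $(u,v)$:
$$\mathcal R^0=B(u-v),\quad \mathcal R^1=(Z\otimes1)B(u+v),\quad \mu_\pm=\frac{k'\operatorname{sd}(u\mp v)}{\operatorname{cn}(u\pm v)},\quad W=\begin{pmatrix}0&\mu_-\\ \mu_+&0\end{pmatrix}.$$
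Write $\hat Y=Y\otimes1$ and $W_{jl}=W(u_j,u_l)$. The two elliptic operators on $(\mathbb C^2)^{\otimes3}$ are
$$\mathcal L(u,v)=\rho(u-v)\begin{pmatrix}\mathcal R^0&\mathcal R^1\\ -\dfrac{\mu_+}{\mu_-}\hat Y\mathcal R^1\hat Y&\hat Y\mathcal R^0\hat Y\end{pmatrix},$$
in block form with respect to the first factor, and
$$\mathcal S(u_1,u_2,u_3)=P_++P_-\bigl(W_{12}\otimes W_{13}^{-1}\otimes1-ZW_{12}\otimes1\otimes W_{23}-1\otimes ZW_{13}^{-1}\otimes ZW_{23}\bigr).$$
In each variable, their entries are meromorphic on the elliptic curve $\mathbb C/(4K\mathbb Z+2iK'\mathbb Z)$.

Let $\Gamma=\mathbb R+iK'/4$, ordered by real part. Call a tuple $(u_1,u_2,\dots)$ of points of $\Gamma$ *admissible* if $0<u_j-u_l<K$ whenever $j<l$.

**Theorem** (Bazhanov–Mangazeev–Okada–Sergeev [1]).

**(a)** *For every prism (3) there is an admissible triple $(u_1,u_2,u_3)$ such that*
$$e^{i\gamma_{jl}}=\frac{\operatorname{cd}2u_l}{\operatorname{cd}2u_j}\quad(j<l\le3),\qquad e^{i\gamma_{j4}}=\frac{(1+\operatorname{sn}2u_j)(1-k\operatorname{sn}2u_j)}{\operatorname{cn}2u_j\operatorname{dn}2u_j}.$$
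*Every admissible triple occurs.*

**(b)** *There is a continuous branch $\xi(u,v)$ of $\sqrt{\mu_+/\mu_-}$ on admissible pairs with the following property. Conjugate by $\operatorname{diag}(1,\xi(u_j,u_l))$ on each lateral edge $jl$, and by $F=(X+Z)/\sqrt2$ on each base edge $j4$. Then*
$$R_{jl4}\mapsto\mathcal L(u_j,u_l),\qquad R_{123}\mapsto\mathcal S(u_1,u_2,u_3).$$

**(c)** *Let $\mathcal L_{jl4}=\mathcal L(u_j,u_l)$ and $\mathcal S_{jlm}=\mathcal S(u_j,u_l,u_m)$ act on the same edges as $R_{jl4}$ and $R_{jlm}$. The prismatic limit of (2) and its static limit (all four normals coplanar) become, respectively,*
$$\mathcal S_{123}\mathcal L_{124}\mathcal L_{134}\mathcal L_{234}=\mathcal L_{234}\mathcal L_{134}\mathcal L_{124}\mathcal S_{123},\tag{4}$$
$$\mathcal S_{123}\mathcal S_{124}\mathcal S_{134}\mathcal S_{234}=\mathcal S_{234}\mathcal S_{134}\mathcal S_{124}\mathcal S_{123}.\tag{5}$$
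*Let $\mathcal R^a_{jl}=\mathcal R^a(u_j,u_l)$ act on the edges $j4,l4$. One block row of (4) is the tetrahedral Zamolodchikov algebra*
$$\mathcal R^{a_1}_{12}\mathcal R^{a_2}_{13}\mathcal R^{a_3}_{23}=\sum_{b_1,b_2,b_3=0}^1\mathcal S_{b_1b_2b_3}^{a_1a_2a_3}(u_1,u_2,u_3)\;\mathcal R^{b_3}_{23}\mathcal R^{b_2}_{13}\mathcal R^{b_1}_{12}.\tag{6}$$
*Equations (4)–(6) are identities of meromorphic functions of the $u_j\in\mathbb C$.*

Every spherical triangle with $(\theta_2,\theta_3)\ne(\frac\pi2,\frac\pi2)$ occurs at the vertex $124$ of some prism. So the theorem includes the parameterisation of a single generic vertex in [1, §3].

### Previous work, and what is new

Korepanov [5] found the algebra (6) by solving linear equations for its structure constants, and Shiroishi and Wadati [8] reproduced that calculation. The static solution was identified with a limit of (1) in [7].

The only proof of the theorem that I know is the one in [1]. It computes the modulus from the weights and interprets it by spherical trigonometry. It then postulates a substitution for two angles, solves for the third, and selects one of four solutions. Formulas for the $t_j$ are found "after lengthy calculations", which are not printed. Finally, eight combinations of the $t_j$ are evaluated by addition theorems.

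What is new here is the proof, which rests on three observations.

1. Each lateral face is by itself a point of an elliptic curve. Nothing has to be solved, and no parameters have to be matched between vertices.
2. The excesses are differences of values of one function on that curve. The lengthy calculations reduce to the law of tangents.
3. All four blocks of $\mathcal L$ come from one $4\times4$ matrix, which is identified by its eigenvalues.

The statement and the gauge are those of [1], but no result of [1] is used. Equation (2) is used only in the final step, where it is rewritten as (4)–(6).

## 2. Textbook facts

We use four classical facts, valid for every modulus $0<k<1$; see [9, Ch. XXII] and [3, Ch. 22 and §19.8].

**(J1)** We have $\operatorname{cd}w=\operatorname{sn}(K\pm w)$. With $s=\operatorname{sn}w$ and $c=\operatorname{cd}w$,
$$s^2+c^2=1+k^2s^2c^2,\qquad \operatorname{sn}2w=\frac{2sc}{s^2+c^2},\qquad \operatorname{cd}2w=\frac{c^2-s^2}{1-k^2s^2c^2}.$$

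**(J2)** As $w$ moves to the right along $\operatorname{Im}w=K'/2$, the point $\sqrt k\operatorname{cd}w$ moves strictly clockwise round the unit circle. It makes half a turn when $w$ increases by $2K$.

**(J3)** *Landen's transformation.* The modulus $\kappa=2\sqrt k/(1+k)$ has quarter periods $(1+k)K$ and $(1+k)K'/2$, and
$$\operatorname{Cd}w:=\operatorname{cd}\bigl((1+k)w,\kappa\bigr)=\frac{(1+k)c}{1+kc^2}.$$

**(J4)** *The law of tangents.* The function $\tau(w)=k'\operatorname{sd}w/\operatorname{cn}w=\operatorname{cn}(K-w)/\operatorname{cn}w$ is odd, is positive on $(0,K)$, and satisfies $\tau(K-w)=1/\tau(w)$. Moreover,
$$\frac{\operatorname{cd}2v-\operatorname{cd}2u}{\operatorname{cd}2v+\operatorname{cd}2u}=\tau(u-v)\,\tau(u+v).$$
Indeed, the addition theorem for $\operatorname{sn}$ gives
$$\frac{\operatorname{sn}(a+b)-\operatorname{sn}(a-b)}{\operatorname{sn}(a+b)+\operatorname{sn}(a-b)}=\frac{\tau(b)}{\tau(a)},$$
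and we take $a=K-u-v$ and $b=u-v$.

## 3. Proof

### Step 1. A lateral face is a point of an elliptic curve

Our choice of $k$ means that $\kappa=\cos\phi$. By (3), each pair $(\psi,\vartheta)=(\psi_j,\gamma_{j4})$ satisfies the spherical theorem of Pythagoras,
$$\cos\vartheta=\kappa\cos\psi.\tag{7}$$
In the variables $x=e^{i(\psi+\vartheta)/2}$ and $y=e^{i(\psi-\vartheta)/2}$ this reads
$$x^2+y^2=\kappa(1+x^2y^2).$$
This is an elliptic curve in Edwards' normal form [4]. By (J1) at modulus $\kappa$, it is satisfied by
$$x(u)=\sqrt\kappa\,\operatorname{Cd}(u-K/2),\qquad y(u)=x(u+K)=x(-u).$$

By (J2) at modulus $\kappa$, on $\Gamma$ we can write $x=e^{i\chi}$. Here $\chi$ is real, continuous and strictly decreasing, and $\chi(u+2K)=\chi(u)-\pi$. Put
$$\psi(u)=\chi(u)+\chi(u+K),\qquad\vartheta(u)=\chi(u)-\chi(u+K).$$
These functions satisfy (7), and $0<\vartheta<\pi$. Also $\psi:\Gamma\to\mathbb R$ is a decreasing bijection with $\psi(u+K)=\psi(u)-\pi$. Hence $\psi_j=\psi(u_j)$ defines a bijection between the triples $(\psi_j)$ in (3) and the admissible triples, and
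$$\gamma_{jl}=\psi(u_l)-\psi(u_j)\quad(j<l\le 3),\qquad \gamma_{j4}=\vartheta(u_j).\tag{8}$$

### Step 2. The excesses are arcs

Let $f(w)$ be the function $\tau$ of modulus $\kappa$, evaluated at $(1+k)w/2$. Then $f$ is odd and positive on $(0,2K)$, and $f(w\pm2K)=-1/f(w)$. At modulus $\kappa$, (J4) gives
$$\frac{x(u)-x(v)}{x(u)+x(v)}=f(u-v)\,f(K-u-v).\tag{9}$$
For $u,v\in\Gamma$ this says that $\tan\frac12(\chi(v)-\chi(u))=i f(u-v)f(K-u-v)$.

By (8), the base vertex belonging to an admissible pair $(u,v)$ has angles $\psi(v)-\psi(u)$, $\pi-\vartheta(u)$, $\vartheta(v)$. Its excesses are therefore
$$\begin{aligned}\alpha_0&=\chi(v)-\chi(u),&\alpha_3&=\chi(u)-\chi(v+K),\\ \alpha_1&=\chi(v+K)-\chi(u+K),\qquad&\alpha_2&=\chi(u+K)-\chi(v+2K).\end{aligned}$$
These are four consecutive arcs of a half circle. Write
$$p=f(u-v),\quad q=f(K-u+v),\quad p'=f(u+v),\quad q'=f(K-u-v).$$
Applying (9) to each arc gives
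$$t_0^2=ipq',\qquad t_1^2=-ip/q',\qquad t_2^2=iq/p',\qquad t_3^2=-iqp'.\tag{10}$$
Since $p$, $q$ and all the $t_j$ are positive,
$$t_0t_1=p,\qquad t_2t_3=q,\qquad it_3/t_2=p',\qquad -it_0/t_1=q'.\tag{11}$$

### Step 3. Back to the modulus $k$

On $\mathbb C^2\otimes\mathbb C^2$ put $Q_\pm=\frac12(1\pm X\otimes X)$ and
$$M(p,q)=Q_+(1+p\,Y\otimes Y)+Q_-(pq+q\,Y\otimes Y).$$

**Lemma.** *Let $p=f(w)$, $q=f(K-w)$, $s=\operatorname{sn}w$, $c=\operatorname{cd}w$ and $\rho=\rho(w)$. Then, identically in $w$,*
$$M(p,q)=\rho B(w),\qquad \frac{1+pq}{1-pq}=\frac{c+s}{1+ksc},\qquad 2pq=(1-k)\rho^2sc.$$

*Proof.* By (J4) with $v=0$ and (J3),
$$p^2=\frac{1-\operatorname{Cd}w}{1+\operatorname{Cd}w}=\frac{1-c}{s(1+kc)}\cdot\frac{s(1-kc)}{1+c}.$$
The last two fractions are equal by (J1), and they are positive for small $w>0$. So both equal $p$. Adding their numerators and their denominators gives the first formula below. Replacing $w$ by $K-w$ in the two fractions exchanges $s$ and $c$, and gives the second:
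$$p=\frac{(1+s)-c(1+ks)}{(1+s)+c(1+ks)},\qquad q=\frac{1-s}{c(1+ks)}=\frac{c(1-ks)}{1+s}.$$
Hence
$$\bigl(1+p,\ \ 1-p,\ \ pq+q,\ \ pq-q\bigr)=\rho\cdot\bigl(s+1,\ \ c+ksc,\ \ c-ksc,\ \ s-1\bigr).$$
The two sides list the eigenvalues of $M(p,q)$ and $\rho B(w)$ on the basis
$$|01\rangle+|10\rangle,\quad|00\rangle+|11\rangle,\quad|00\rangle-|11\rangle,\quad|01\rangle-|10\rangle.$$
This proves the first claim. The same four equalities give $1+pq=\rho(c+s)$ and $1-pq=\rho(1+ksc)$. Their quotient is the second claim. By (J1), the difference of their squares is the third. $\square$

Now (9) with $v=0$ and the Lemma give $x(w)/x(0)=(c+s)/(1+ksc)$. So by (J1), for $u\in\Gamma$,
$$e^{i\psi(u)}=x(u)x(-u)=x(0)^2\operatorname{cd}2u,\qquad e^{i(\psi(u)+\vartheta(u))}=x(u)^2=x(0)^2\,\frac{1+\operatorname{sn}2u}{1+k\operatorname{sn}2u}.\tag{12}$$
Together with (8) and $\operatorname{dn}^2=(1+k\operatorname{sn})(1-k\operatorname{sn})$, this proves (a).

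### Step 4. The base vertices

Conjugation by $F$ exchanges $X$ and $Z$ and negates $Y$. So conjugating (1) by $1\otimes F\otimes F$ fixes $Y_2Y_3$ and sends
$$Z_1Z_2Z_3\mapsto Z_1X_2X_3,\qquad Y_1X_3\mapsto Y_1Z_3,\qquad X_1X_2\mapsto X_1Z_2.$$
All four resulting operators commute with $Y_1Y_2$. The conjugated matrix therefore has the block form
$$\begin{pmatrix}A&A'\\-\hat YA'\hat Y&\hat YA\hat Y\end{pmatrix}.$$
We read off its first row from (1):
$$\begin{aligned}A&=M(t_0t_1,\ t_2t_3),\\ A'&=Q_+(t_0t_3Z_2-it_0t_2Z_3)+Q_-(t_1t_2Z_2-it_1t_3Z_3)\\&=t_1t_2\,Z_2\,M(it_3/t_2,\ -it_0/t_1).\end{aligned}$$
The last equality uses $Z_2Q_\pm=Q_\mp Z_2$ and $Q_\pm Z_2Z_3=\mp Q_\pm Y_2Y_3$. By (11) and the Lemma,
$$A=\rho(u-v)\,\mathcal R^0,\qquad A'=t_1t_2\,\rho(u+v)\,\mathcal R^1.$$

Define $\xi=t_1t_2\,\rho(u+v)/\rho(u-v)$. By (11), $(t_1t_2)^2=pq/(p'q')$, so the last formula of the Lemma gives
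$$\xi^2=\frac{\operatorname{sn}(u-v)\operatorname{cd}(u-v)}{\operatorname{sn}(u+v)\operatorname{cd}(u+v)}=\frac{\mu_+}{\mu_-}.$$
Since $0<u-v<K$ and $\operatorname{Im}(u+v)=K'/2$, none of these Jacobi functions has a zero or pole here. Thus $\xi$ is continuous and nonzero on admissible pairs.

Conjugation by $D=\operatorname{diag}(1,\xi)$ in the first factor divides the upper right block by $\xi$ and multiplies the lower left block by $\xi$. The result is $\mathcal L(u,v)$.

### Step 5. The vertex at infinity

For an admissible pair $(u,v)$ put $T=\sqrt{\tan\frac12(\psi(v)-\psi(u))}>0$. By (12) and the law of tangents, now at modulus $k$,
$$T^2=-i\,\tau(u-v)\tau(u+v)=-i\mu_+\mu_-.$$
So $\omega=T\xi/\mu_+$ satisfies $\omega^2=-i$. It is continuous on the connected set of admissible pairs, hence constant. Therefore $T\xi^{\pm1}=\omega\mu_\pm$, that is,
$$D(TX)D^{-1}=\omega W,\qquad\text{and, inverting,}\qquad D(T^{-1}X)D^{-1}=\omega^{-1}W^{-1}.$$

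The angles of $R_{123}$ sum to $\pi$, so at this vertex
$$t_0=0,\qquad t_1=T(u_1,u_2),\qquad t_2=1/T(u_1,u_3),\qquad t_3=T(u_2,u_3).$$
The conjugation in (b) fixes each $Z_j$, and in the three factors it sends
$$t_1X\mapsto\omega W_{12},\qquad t_2X\mapsto\omega^{-1}W_{13}^{-1},\qquad t_3X\mapsto\omega W_{23}.$$
Substituting these in (1), with $Y=-iZX$ and $\omega^2=-i$, gives $\mathcal S(u_1,u_2,u_3)$. This proves (b).

### Step 6. The equations

By (b), conjugating (2) gives (4) for every admissible triple.

Given an admissible quadruple, put $\psi_j=\psi(u_j)-\psi(u_4)$ in (3) and let $n_4$ tend to $(1,0,0)$, keeping the $\psi_j$ fixed. By continuity, (2) holds with $\gamma_{jl}=\psi(u_l)-\psi(u_j)$ for all $j<l\le4$. Conjugate by $\operatorname{diag}(1,\xi(u_j,u_l))$ on all six edges. Step 5 applies at each of the four vertices and gives (5).

Admissible $n$-tuples form a nonempty open subset of $\Gamma^n$. By the identity theorem, (4) and (5) hold as meromorphic identities in complex $u_j$.

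Finally, take the block of (4) with row $000$ and column $a_1a_2a_3$ on the three lateral edges. Row $000$ of $\mathcal S$ is that of the identity matrix, so $\mathcal S$ drops out of the left side. The first block row of $\mathcal L(u,v)$ is $\rho(u-v)(\mathcal R^0,\mathcal R^1)$. Cancelling the three factors $\rho$ leaves (6). $\blacksquare$

## 4. Comparison of notation, and credits

In [1] the edges $12,13,23,14,24,34$ are numbered $1,\dots,6$, and
$$(\theta_1,\dots,\theta_6)=(\gamma_{12},\ \pi-\gamma_{13},\ \gamma_{23},\ \pi-\gamma_{14},\ \gamma_{24},\ \gamma_{34}).$$
The blocks of $\mathcal L$ printed there omit an overall factor $\frac12$, so their $\rho_-$ is $2\rho(u-v)$. Their $h$ is $\xi$. Expanding our formula for $\mathcal S$ gives their table, with
$$U(u_1,u_2,u_3)=\frac{\mu_-(u_1,u_2)}{\mu_-(u_1,u_3)},\qquad V(u_1,u_2,u_3)=\mu_+(u_1,u_2)\,\mu_-(u_2,u_3).$$
The function $f$ appears in [1] in a different form. In the arXiv version of [1], the counterpart of (10) has $t_0\leftrightarrow t_1$ and $t_2\leftrightarrow t_3$ interchanged; the final formulas there are unaffected.

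The matrices in Korepanov's 1989 note [5] are the transposes of $\mathcal R^0$ and $\mathcal R^1$, up to scalar factors. Transposition preserves (6) because $\mathcal S^2=1$. Indeed, $Y_2Y_3$, $Y_1X_3$ and $X_1X_2$ anticommute, and $t_1^2t_2^2+t_1^2t_3^2+t_2^2t_3^2=1$ for a plane triangle.

The law of tangents at modulus $k$, used in Step 5, already occurs for the static vertex in [1], following Korepanov. Step 2 shows that the same law at modulus $\cos\phi$ governs a general vertex. The link between spherical triangles and elliptic functions goes back to Lagrange and Legendre, whose modulus is the ratio in the sine rule; see [6].

## References

1. V. V. Bazhanov, V. V. Mangazeev, Y. Okada, S. M. Sergeev, *An elliptic parameterisation of the Zamolodchikov model*, Nucl. Phys. B 871 (2013) 127; arXiv:1212.6800.
2. R. J. Baxter, *On Zamolodchikov's solution of the tetrahedron equations*, Commun. Math. Phys. 88 (1983) 185–205.
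3. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
4. H. M. Edwards, *A normal form for elliptic curves*, Bull. Amer. Math. Soc. 44 (2007) 393–422.
5. I. G. Korepanov, *Tetrahedral Zamolodchikov algebras corresponding to Baxter's L-operators*, Commun. Math. Phys. 154 (1993) 85–97; and *Novel solutions to the tetrahedron equation* (1989), English translation arXiv:1309.2931.
6. M. Petrera, Yu. B. Suris, *Spherical geometry and integrable systems*, arXiv:1208.3625.
7. S. M. Sergeev, V. V. Mangazeev, Yu. G. Stroganov, *The vertex formulation of the Bazhanov–Baxter model*, J. Stat. Phys. 82 (1996) 31; arXiv:hep-th/9504035.
8. M. Shiroishi, M. Wadati, *Tetrahedral Zamolodchikov algebra related to the six-vertex free-fermion model and a new solution of the Yang–Baxter equation*, J. Phys. Soc. Jpn. 64 (1995) 4598.
9. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
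10. A. B. Zamolodchikov, *Tetrahedron equations and the relativistic S-matrix of straight-strings in 2+1 dimensions*, Commun. Math. Phys. 79 (1981) 489–505.
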